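\documentclass[11pt]{amsart}
\usepackage{amssymb}

\title[Approximation of Contact Mappings]{Smooth Approximation of Contact Mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{subsection}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand\HH{\mathbb{H}}
\newcommand\BB{\mathbb{B}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\id{\mathrm{id}}
\newcommand\vol{\operatorname{vol}}
\newcommand\diam{\operatorname{diam}}

\begin{document}

\begin{abstract}
For the Heisenberg group of dimension $2n+1\ge5$, it is shown that smooth
contact maps are not dense among Lipschitz contact maps, either uniformly or
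in the horizontal Sobolev topology with any exponent $p>2n+1$. In every
dimension, a homeomorphism of contact manifolds is shown to be a limit of
smooth contact diffeomorphisms if it has a continuous, invertible horizontal
derivative, or if it is quasiconformal with dilatation below a constant
depending only on $n$. The same construction yields a Whitney extension
theorem for nonsingular contact maps and a Lusin theorem for quasiconformal
maps.
\end{abstract}

\maketitle

\section{Introduction}

Maps that preserve a contact distribution, but have just one derivative in the
contact directions, are common in geometric analysis. A Lipschitz map of the
Heisenberg group is of this kind, and so is the boundary map of a
quasi-isometry of complex hyperbolic space. Pansu \cite{P} proved that these
maps have a differential almost everywhere, and Kor\'anyi and Reimann
\cite{KR} developed the quasiconformal theory. In Euclidean space one would
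begin the study of such a map by smoothing it. Here the contact condition
$f^*\theta=\lambda\theta$ is a nonlinear system of equations, and
mollification destroys it. The \emph{approximation problem} asks whether a
Lipschitz or Sobolev contact map is nevertheless a limit of smooth contact
maps.

To our knowledge this problem has been open, even for maps with a continuous,
invertible horizontal derivative and for quasiconformal maps of dilatation
close to one. The theory has had to work around it. Kleiner, M\"uller and Xie
\cite{KMX} use approximations that are not contact, and show that the pullbacks
of suitable forms still converge. Recent work such as \cite{PT} relies on the
resulting pullback theorems. The density of Lipschitz maps among Sobolev maps
from a Riemannian manifold into the Heisenberg group is studied in
\cite{DHLT}. For symplectic and for volume preserving diffeomorphisms,
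approximation theorems are due to Zehnder \cite{Z} and Avila \cite{A}. Both
assume a continuous derivative in all directions, which a contact map need not
have.

Our construction is related to the work of Bland and Duchamp \cite{BD}. They showed that
the contact diffeomorphisms of Folland--Stein class $\Gamma^s$, $s\ge2n+4$, are
parameterized near the identity by real functions of class $\Gamma^{s+1}$.
Thus, when derivatives are counted anisotropically, the contact condition is
solved by one unconstrained function, to which linear operations may be
applied. Their chart does not reach maps with one horizontal derivative. We
apply a similar, classical parameterization to the transitions between local affine models of the
map. These transitions are smooth, and their generating functions can be cut
off. After an anisotropic dilation, the resulting estimates do not depend on
the scale.

We prove that a homeomorphism of contact manifolds with a continuous,
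invertible horizontal derivative is a limit of smooth contact embeddings,
together with that derivative (Theorem~\ref{thm:C1}). We prove that a
quasiconformal map whose dilatation is less than a constant $K_0(n)>1$ is a
limit of smooth contact embeddings of small dilatation, uniformly and in the
horizontal Sobolev space $W^{1,2n+2}$ (Theorem~\ref{thm:qc}). In particular,
two closed contact manifolds related by a map of either kind are
contactomorphic. We also obtain a Whitney extension theorem for contact maps
with invertible differential (Theorem~\ref{thm:whitney}). The earlier theorems
of Whitney and Lusin type known to us concern real valued functions \cite{FSS}
or horizontal curves \cite{S,Zi,JS}.

Without some hypothesis of this kind, the approximation problem has a negative
answer. For $n\ge2$ the winding map of the Heisenberg group, which is Lipschitz
and quasiregular, is not a uniform limit of smooth contact maps. Nor is it a
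weak limit of such maps in $W^{1,p}$ for any $p>2n+1$
(Theorem~\ref{thm:winding}). This holds even though the approximating maps are
allowed to degenerate. The counterexample does not cover $n=1$, and we do not
treat arbitrary homeomorphisms of large dilatation.

Several ingredients are borrowed. Since we need a local chart, we replace the
Hodge theoretic chart of \cite{BD} by the classical generating function of a
Legendrian graph; compare Lychagin \cite{L} and Tsuboi \cite{T}. Patching
nearly compatible local models is familiar from Riemannian geometry
\cite{Sh,CC}. Lemma~\ref{lem:stability} is a qualitative form of Dairbekov's
stability theorem \cite{D}. The use of Sard's theorem to exclude branching
comes from the Euclidean theory of quasiregular maps; see \cite{BH}.

Section~\ref{sec:local} contains the local analysis and ends with a gluing
theorem for smooth contact maps. The approximation theorems are proved in
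Section~\ref{sec:smoothing} and the extension theorem in
Section~\ref{sec:extension}. Section~\ref{sec:obstruction} gives the
counterexample, and can be read independently of those sections.

\subsection{Notation}\label{notation}

Fix $n\ge1$ and put $Q=2n+2$. The Heisenberg group is $\HH=\C^n\times\R$. We
write $z=x+iy$ and $\omega(z,z')=x\cdot y'-y\cdot x'$. The product and the left
invariant contact form are
\[
 (z,t)(z',t')=\bigl(z+z',\,t+t'-\tfrac12\omega(z,z')\bigr),\qquad
 \theta=dt+\tfrac12\omega(z,dz).
\]
The horizontal metric is $|dz|^2$, the Carnot--Carath\'eodory distance is $d$,
and $\BB_R$ is the open ball of radius $R$ about $0$. The symbol $|p-q|$ and
all $C^k$ norms refer to the Euclidean structure. We write $a\lesssim b$ for
$a\le Cb$, and $a\approx b$ if also $b\lesssim a$. On bounded sets
\begin{equation}\label{eq:distances}
 |p-q|\lesssim d(p,q)\lesssim|p-q|^{1/2}.
\end{equation}

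An \emph{automorphism} is a map $A(z,t)=(Lz,\lambda t)$, where $L$ is real
linear, $L^*\omega=\lambda\omega$ and $\lambda\ne0$. Put $|A|=\|L\|$ and
$K(A)=\|L\|\,\|L^{-1}\|$. Then $|A|^2=K(A)|\lambda|$. The map $A$ multiplies
volume by $|\lambda|^{n+1}$, and distances by factors between $|A|/K(A)$ and
$|A|$. The dilations are $\delta_r(z,t)=(rz,r^2t)$. An \emph{affine map} is an
automorphism followed by a left translation. Affine maps are polynomials of
degree one, so all $C^k$ norms on all balls are equivalent on their
differences.

The letters $M$ and $M'$ denote connected manifolds of dimension $2n+1$ without
boundary, with contact forms $\eta,\eta'$ and contact distributions $H,H'$.
Each distribution carries a smooth \emph{adapted metric}, of the form
$d\eta(\cdot,J\cdot)$ with $J^2=-\id$. The associated distance is again $d$,
and its balls are $B(x,r)$. A \emph{smooth contact map} is a $C^\infty$ map $g$
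with $g^*\eta'=\lambda\eta$. The function $\lambda$ may vanish.

The restriction of the differential of $f$ to $H$ is written $D_Hf$. Its
operator norm is $|D_Hf|$, and $K(D_Hf)$ is the ratio of its largest and
smallest singular values. Convergence of $D_Hg_r$ to $D_Hf$, in any sense,
means convergence in that sense of the horizontal gradients of $u\circ g_r$ to
that of $u\circ f$, for every smooth function $u$ on $M'$.

\section{Local analysis on contact manifolds}\label{sec:local}

This section develops the tools for patching contact maps. We first describe a
contact manifold under anisotropic magnification. We then represent contact
maps near the identity by functions, and use the representation to glue local
models.

\subsection{Normal charts}

A \emph{normal chart} at $x\in M$ is an embedding $\kappa_x$ of a ball about
$0\in\HH$ such that $\kappa_x(0)=x$, $\kappa_x^*\eta=\theta$, and
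$D_H\kappa_x(0)$ is an isometry. We obtain one at every point by composing the
charts of a locally finite Darboux atlas with affine maps. For $x$ in a compact
set, these charts can be taken to have a common domain and to be bounded, with
their inverses, in every $C^k$. On $\HH$ we use left translations. Put
\[
 \kappa_{x,r}=\kappa_x\circ\delta_r,
\]
and denote the corresponding charts of $M'$ by $\kappa'$.

\begin{lemma}\label{lem:charts}
Fix $R$, $k$ and a compact set $E\subset M$. As $r\to0$, the following hold
uniformly for $x,y\in E$ with $d(x,y)\le Rr$.
\begin{enumerate}
\item[(i)] On $\BB_R$, the map $\kappa_{x,r}$ multiplies distances and lengths
of horizontal vectors by $r(1+o(1))$. Its image contains $B(x,Rr/2)$.
\item[(ii)] The map $\kappa_{y,r}^{-1}\kappa_{x,r}$ differs by $o(1)$ in
$C^k(\BB_R)$ from an affine isometry, which ranges over a compact set.
\end{enumerate}
\end{lemma}

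\begin{proof}
On $\BB_{4Rr}$ the metric pulled back by $\kappa_x$ differs from the standard
one by a factor $1+o(1)$. Curves that leave this ball are too long to affect
the distances in question. This proves (i).

Write $\kappa_y^{-1}\kappa_x=\ell\circ\phi$, where $\ell$ is a left translation
by an element at distance $O(r)$ from $0$, and $\phi(0)=0$. Then
$\phi^*\theta=\theta$. Give $z$ weight $1$ and $t$ weight $2$, and write
$\phi=(\phi',\phi'')$. We have $\phi'=Lz$ up to terms of weight at least $2$,
where $L$ is symplectic and within $o(1)$ of a unitary map. In the identity
\[
 d\phi''=dt+\tfrac12\omega(z,dz)-\tfrac12\omega(\phi',d\phi')
\]
the last two terms cancel in weight $2$. Hence $\phi''=t$ up to terms of weight
at least $3$. By Taylor's theorem, $\delta_r^{-1}\phi\,\delta_r$ differs from
$(Lz,t)$ by $O(r)$ in $C^k(\BB_R)$. Finally $\delta_r^{-1}\ell\,\delta_r$ is a
bounded left translation.
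\end{proof}

For a continuous map $f:M\to M'$ set
\begin{equation}\label{eq:blowup}
 f_{x,r}=(\kappa'_{f(x)})^{-1}\circ f\circ\kappa_{x,r}.
\end{equation}
This map fixes $0$, and is defined on any given ball once $r$ is small. We say
that $f$ is \emph{Pansu differentiable} at $x$ if $\delta_r^{-1}f_{x,r}$
converges, uniformly on bounded sets, to a homomorphism $Df(x)$ commuting with
dilations. The horizontal part of $Df(x)$ represents $D_Hf(x)$.

\begin{definition}
The map $f$ is of \emph{class $C^1_H$} if it is Pansu differentiable everywhere
and $D_Hf$ is continuous. It is \emph{nonsingular} if every $Df(x)$ is an
automorphism.
\end{definition}

By Magnani's mean value inequality \cite{M}, for a map of class $C^1_H$ the
convergence $\delta_r^{-1}f_{x,r}\to Df(x)$ is uniform for $x$ in compact sets.
In particular, a nonsingular map of this class is locally injective.

\subsection{Generating functions}

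For an open set $O\subset\HH$, let $O_\sigma$ be the set of points whose closed
Euclidean $\sigma$-ball lies in $O$. No condition on the shape of $O$ is needed
in the next lemma.

\begin{lemma}\label{lem:extension}
Given $k\ge1$ and $\sigma>0$, there are $\epsilon_1,C>0$ with the following
property. Let $O\subset\BB_{10}$ be open, and let $T:O\to\HH$ be a smooth
contact map with
\[
 \epsilon:=\|T-\id\|_{C^{k+1}(O)}\le\epsilon_1.
\]
Then there is a smooth contact diffeomorphism $\widetilde T$ of $\HH$ such that
$\widetilde T=T$ on $O_\sigma$ and $\|\widetilde T-\id\|_{C^k}\le C\epsilon$.
\end{lemma}

\begin{proof}
Replacing $t$ by $t+\frac12x\cdot y$ puts $\theta$ in the form $dt-y\cdot dx$.
Everything takes place in a fixed bounded set, so this only changes $\sigma$
and the constants. We work in the new coordinates.

Let $S(x,Y,t)$ be a smooth function, supported in a fixed ball and small in
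$C^2$. Define
\[
 \Psi_S(x,Y,t)=\Bigl(x,\frac{Y-S_x}{1+S_t},t\Bigr),\qquad
 \Xi_S(x,Y,t)=(x-S_Y,\;Y,\;t+S-Y\cdot S_Y).
\]
Both maps are diffeomorphisms, and
\[
 \Xi_S^*\theta=(1+S_t)\,dt-(Y-S_x)\cdot dx=(1+S_t)\Psi_S^*\theta .
\]
Hence $T_S=\Xi_S\circ\Psi_S^{-1}$ is a contact diffeomorphism. When
$\|S\|_{C^{k+1}}$ is small, we have
$\|T_S-\id\|_{C^k}\lesssim\|S\|_{C^{k+1}}$.

Now write $T=(X,Y,\tau)$ and $T^*\theta=\lambda\theta$, so that
$\|\lambda-1\|_{C^k}\lesssim\epsilon$. The map $\Phi(x,y,t)=(x,Y,t)$ is
injective on $O_{\sigma/4}$. Indeed, two points with the same image are
$O(\epsilon)$ apart, so the segment between them lies in $O$, where $d\Phi$ is
close to the identity. By the contraction principle, $\Phi(O_{\sigma/4})$
contains $O_{\sigma/3}$. On $O_{\sigma/3}$ define
\[
 S=\bigl(\tau-t-Y\cdot(X-x)\bigr)\circ\Phi^{-1}.
\]
The equation $d\tau-Y\cdot dX=\lambda(dt-y\cdot dx)$ becomes
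\begin{equation}\label{eq:dS}
 dS=(\lambda-1)\,dt+(Y-\lambda y)\cdot dx-(X-x)\cdot dY .
\end{equation}
Therefore $\|S\|_{C^{k+1}}\lesssim\epsilon$. Moreover $\Psi_S\circ\Phi=\id$ and
$\Xi_S\circ\Phi=T$ wherever these are defined.

Choose a function $\zeta$ equal to $1$ on $O_{2\sigma/3}$ and supported in
$O_{\sigma/2}$, with derivatives bounded in terms of $\sigma$. A mollified
characteristic function will do. Since $\Phi(O_\sigma)\subset O_{2\sigma/3}$,
the map $\widetilde T=T_{\zeta S}$ has the required properties.
\end{proof}

\begin{remark}
By \eqref{eq:dS}, the function $S$ has one more derivative than the pair
$(T,\lambda)$. This is the local counterpart of the passage from $\Gamma^s$ to
$\Gamma^{s+1}$ in \cite{BD}.
\end{remark}

\subsection{Gluing local models}

Consider a countable family of contact embeddings $\kappa_i:\BB_{20}\to M$ and
numbers $r_i>0$. Put $x_i=\kappa_i(0)$ and $B_i(\rho)=B(x_i,\rho r_i)$. Call
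$i$ and $j$ \emph{neighbours} if $B_i(3)$ meets $B_j(3)$.

\begin{definition}\label{def:admissible}
The family is \emph{admissible}, with constants $N$ and $\Lambda$, if the
following hold.
\begin{enumerate}
\item[(a)] The map $\kappa_i$ multiplies distances by factors between $r_i/2$
and $2r_i$, and its image contains $B_i(5)$.
\item[(b)] Each $i$ has at most $N$ neighbours $j$, itself included, and they
satisfy $r_j\le2r_i$.
\item[(c)] For neighbours $i,j$, the derivatives of $\kappa_i^{-1}\kappa_j$ up
to order $N+1$ are bounded by $\Lambda$ on $\kappa_j^{-1}(B_i(5)\cap B_j(5))$.
\end{enumerate}
\end{definition}

If $G$ maps an open subset of $B_i(5)$ into $B_i(5)$, we write $|G|_{i,k}$ for
the $C^k$ norm of $\kappa_i^{-1}G\kappa_i-\id$ on its domain.

\begin{proposition}\label{prop:gluing}
There are $\epsilon_0,C>0$, depending only on $n,N,\Lambda$, with the following
property. Given an admissible family, let $g_i:B_i(5)\to M'$ be smooth contact
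embeddings. Suppose that for neighbours $i,j$ the map $g_i^{-1}g_j$ is defined
on $B_i(4)\cap B_j(4)$ and satisfies there
\[
 |g_i^{-1}g_j|_{i,N+1}\le\epsilon_i\le\epsilon_0 .
\]
Then there is a smooth contact map $g:\bigcup_iB_i(2)\to M'$ such that
$g_i^{-1}g$ is defined on $B_i(2)$ and satisfies there
\[
 |g_i^{-1}g|_{i,1}\le C\epsilon_i^* .
\]
Here $\epsilon_i^*$ is the largest $\epsilon_j$ among the indices $j$ reached
from $i$ in at most $N$ steps between neighbours.
\end{proposition}

\begin{proof}
By (b), we can colour the indices with the numbers $1,\dots,N$ so that distinct
neighbours have distinct colours. Put $\rho_m=3-m/N$, and let $V_m$ be the
union of the balls $B_i(\rho_m)$ of colour at most $m$. Let $\epsilon_l^{(m)}$
be the largest $\epsilon_j$ within $m$ steps of $l$. We construct smooth
contact maps $g^{(m)}:V_m\to M'$ such that, for every index $l$,
\begin{equation}\label{eq:induction}
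 |g_l^{-1}g^{(m)}|_{l,N+1-m}\le C_m\epsilon_l^{(m)}
 \quad\text{on }V_m\cap B_l(\rho_m).
\end{equation}
The set $V_0$ is empty, and $g=g^{(N)}$ will prove the proposition.

Suppose that $g^{(m)}$ is given, with $m<N$. Let $V'$ be the union of the balls
$B_j(\rho_{m+1})$ of colour at most $m$. For $i$ of colour $m+1$, set
\[
 O=\kappa_i^{-1}\bigl(V_m\cap B_i(\rho_m)\bigr),\qquad
 T_i=\kappa_i^{-1}g_i^{-1}g^{(m)}\kappa_i:O\to\HH .
\]
By (a), (b) and \eqref{eq:distances}, there is $\sigma=\sigma(n,N)>0$ such that
$\kappa_i^{-1}(V'\cap B_i(\rho_{m+1}))\subset O_\sigma$. Apply
Lemma~\ref{lem:extension} with $k=N-m$, and put
$G_i=\kappa_i\widetilde T_i\kappa_i^{-1}$. Define
\[
 g^{(m+1)}=g^{(m)}\ \text{ on }V',\qquad
 g^{(m+1)}=g_i\circ G_i\ \text{ on }B_i(\rho_{m+1}).
\]
The two formulas agree on their common domain, and balls of the same colour are
disjoint. So $g^{(m+1)}$ is a smooth contact map on $V_{m+1}$.

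On $V'$, the estimate \eqref{eq:induction} for $m+1$ follows from the one for
$m$. Suppose that $B_l(\rho_{m+1})$ meets one of the new balls
$B_i(\rho_{m+1})$. Then $l$ and $i$ are neighbours. If $\epsilon_0$ is small,
$G_i$ maps the intersection into $B_i(4)\cap B_l(4)$, and by (c)
\[
 |G_i|_{l,N-m}\lesssim|G_i|_{i,N-m}\lesssim\epsilon_i^{(m)}.
\]
Since $g_l^{-1}g^{(m+1)}=(g_l^{-1}g_i)\circ G_i$ there, the chain rule bounds
its deviation by $C(\epsilon_l+\epsilon_i^{(m)})\lesssim\epsilon_l^{(m+1)}$.
There are only $N$ steps, so a single $\epsilon_0$ serves for all of them.
\end{proof}

\section{Smoothing contact homeomorphisms}\label{sec:smoothing}

We now show that a homeomorphism which is close to an automorphism at all small
scales can be smoothed. We then verify this hypothesis for the two classes of
maps named in the introduction. Throughout the section, $f:M\to M'$ is
continuous and injective, and $E\subset M$ is compact.

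\subsection{Flat homeomorphisms}

The \emph{defect} of an automorphism $A$ at $(x,r)$ is the number
\[
 \sup\bigl\{d(A^{-1}f_{x,r}(p),p):p\in\overline{\BB}_{20}\bigr\}.
\]
Fix $K_1\ge1$, and let $\beta(x,r)$ be the infimum of the defects of those $A$
with $K(A)\le K_1$. In this subsection, constants depend only on $n$ and $K_1$.
How small $r$ must be, and the terms $o(1)$, may depend on all the data.

\begin{proposition}\label{prop:flat}
There is $\beta_0>0$ with the following property. Suppose that
$\beta(x,r)\le\beta_1\le\beta_0$ for all $x\in E$ and all small $r$. Then for
small $r$ there are $r$-separated points $x_i\in E$, automorphisms $A_i$, and a
smooth contact embedding $g_r$ of $U_r=\bigcup B(x_i,r)\supset E$ into $M'$,
satisfying these conditions.
\begin{enumerate}
\item[(i)] $K(A_i)\le K_1$, and the defect of $A_i$ at $(x_i,r)$ is at most
$\beta_1+r$.
\item[(ii)] $g_r(p)\in f(B(p,r/4))$ for all $p\in U_r$. In particular
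$g_r\to f$ uniformly on $E$.
\item[(iii)] On $B(x_i,r)$ we have $|D_Hg_r|\lesssim|A_i|/r$ and
\[
 K(D_Hg_r)\le(1+C\beta_1+o(1))K(A_i).
\]
\item[(iv)] If $f$ is Pansu differentiable at $x\in E$, and $Df(x)$ is an
automorphism with $K(Df(x))\le K_1$, then $D_Hg_r(x)\to D_Hf(x)$. If this holds
at all $x\in E$ and $f$ is of class $C^1_H$, the convergence is uniform on $E$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\{x_i\}$ be a maximal $r$-separated subset of $E$. Put $r_i=r$ and
$\kappa_i=\kappa_{x_i,r}$. By Lemma~\ref{lem:charts}, this family is admissible
for small $r$, with constants depending only on $n$. Choose $A_i$ with
$K(A_i)\le K_1$ and with defect $b_i\le\beta(x_i,r)+r$. This gives (i). The
local models are
\[
 g_i=\kappa'_{f(x_i)}\circ A_i\circ\kappa_i^{-1}.
\]

We first compare neighbouring models. The number $|A_i|$ is comparable to
$\diam f_{x_i,r}(\BB_{20})$, so it tends to $0$ uniformly in $i$, and $g_i$ is
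defined on $B_i(5)$. If $j$ is a neighbour of $i$, then
$B_i(4)\subset\kappa_j(\BB_{20})$. Computing in the $j$-th charts, we find
$\diam f(B_i(4))\approx|A_j|$. Hence, with $s=|A_i|$,
\[
 |A_j|\approx s,\qquad d(f(x_i),f(x_j))\lesssim s .
\]
The transition $T_{ij}=\kappa_i^{-1}g_i^{-1}g_j\kappa_i$ is given by the
formula $T_{ij}=\Theta\circ\kappa_j^{-1}\kappa_i$, where
\[
 \Theta=(A_i^{-1}\delta_s)\circ
 \bigl((\kappa'_{f(x_i),s})^{-1}\kappa'_{f(x_j),s}\bigr)\circ
 (\delta_s^{-1}A_j).
\]
The outer factors of $\Theta$ lie in a compact set of automorphisms. By
Lemma~\ref{lem:charts}, applied to $M$ and to $M'$, both $\Theta$ and $T_{ij}$
are within $o(1)$ of affine maps in a compact set, in $C^{N+1}$ on any fixed
ball.

Let $p\in\BB_1$ and $q=\kappa_j^{-1}\kappa_i(p)$. By \eqref{eq:blowup},
\[
 \Theta\bigl(A_j^{-1}f_{x_j,r}(q)\bigr)=A_i^{-1}f_{x_i,r}(p).
\]
The argument of $\Theta$ is within $Cb_j$ of $q$, and the right side is within
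$Cb_i$ of $p$. Thus $|T_{ij}(p)-p|\lesssim b_i+b_j$ on $\BB_1$. Since $T_{ij}$
is within $o(1)$ of an affine map,
\begin{equation}\label{eq:transition}
 \|T_{ij}-\id\|_{C^{N+1}(\BB_{10})}\lesssim b_i+b_j+o(1).
\end{equation}
For $\beta_0$ small, Proposition~\ref{prop:gluing} now applies. It gives a
smooth contact map $g_r$ such that, on $B_i(2)$,
\begin{equation}\label{eq:gr}
 g_r=\kappa'_{f(x_i)}\circ A_i\circ T_i\circ\kappa_i^{-1},\qquad
 \|T_i-\id\|_{C^1}\lesssim\epsilon_i^*\lesssim\beta_1+o(1).
\end{equation}
This formula and Lemma~\ref{lem:charts}(i) prove (iii).

Let $p\in B_i(1)$ and $u=\kappa_i^{-1}(p)$. The map $A_i^{-1}f_{x_i,r}$ is
close to the identity on $\overline{\BB}_{20}$, so by degree theory its image
contains $\BB_{10}$. Hence $T_i(u)=A_i^{-1}f_{x_i,r}(u')$ for some $u'$, and
$d(u,u')\le b_i+C(\epsilon_i^*)^{1/2}$. For $\beta_0$ small this proves (ii).

Suppose that $g_r(p)=g_r(q)$, with $p\in B_i(1)$ and $q\in U_r$. By (ii) and
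the injectivity of $f$, we have $d(p,q)<r/2$, so $q\in B_i(2)$. By
\eqref{eq:gr}, the points $\kappa_i^{-1}(p)$ and $\kappa_i^{-1}(q)$ have the
same image under $T_i$. They are therefore $O(\epsilon_i^*)$ apart, and the
segment between them lies in the domain of $T_i$. As $dT_i$ is close to the
identity, $p=q$. Thus $g_r$ is an embedding of $U_r$.

It remains to prove (iv). Choose $i$ with $x\in B_i(1)$. If $j$ is within $N+1$
steps of $i$, then $d(x_j,x)\lesssim r$ and $d(f(x_j),f(x))=O(r)$. We have
\[
 \delta_r^{-1}f_{x_j,r}=
 \bigl((\kappa'_{f(x_j),r})^{-1}\kappa'_{f(x),r}\bigr)\circ
 (\delta_r^{-1}f_{x,r})\circ(\kappa_{x,r}^{-1}\kappa_{x_j,r}).
\]
The outer factors are within $o(1)$ of affine isometries, and the middle factor
tends to $Df(x)$. The composition fixes $0$. It is therefore within $o(1)$ of
an automorphism that has the same singular values as $Df(x)$. It follows that
$b_j\to0$ and that $\delta_r^{-1}A_j$ stays in a compact set. By
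\eqref{eq:transition}, $\epsilon_i^*\to0$.

Now put $G_r=(\kappa'_{f(x),r})^{-1}g_r\kappa_{x,r}$. By \eqref{eq:gr}, this
map is within $o(1)$ of an affine map in $C^1(\BB_{1/4})$. Both $T_i$ and
$A_i^{-1}f_{x_i,r}$ tend to the identity, so
$G_r-\delta_r^{-1}f_{x,r}\to0$ uniformly on $\BB_{1/4}$. Hence $G_r\to Df(x)$
in $C^1(\BB_{1/4})$, which gives $D_Hg_r(x)\to D_Hf(x)$. For a map of class
$C^1_H$, all of these limits are uniform in $x\in E$.
\end{proof}

\subsection{Homeomorphisms with a continuous horizontal derivative}

\begin{theorem}\label{thm:C1}
Let $f:M\to M'$ be injective, nonsingular and of class $C^1_H$. For every
compact set $E\subset M$ there are smooth contact embeddings $g_r$ of
neighbourhoods of $E$ such that $g_r\to f$ and $D_Hg_r\to D_Hf$ uniformly on
$E$.
\end{theorem}

\begin{proof}
Take $K_1=\max_EK(Df)$. The defect of $\delta_r\circ Df(x)$ at $(x,r)$ tends to
$0$ uniformly on $E$. Apply parts (ii) and (iv) of
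Proposition~\ref{prop:flat}.
\end{proof}

\subsection{Quasiconformal maps}

A continuous injection $f$ is \emph{$K$-quasiconformal} if its horizontal
derivatives exist in $L^Q_{loc}$, and almost everywhere $D_Hf$ takes values in
$H'$ and satisfies $|D_Hf|^Q\le K^{n+1}J_f$. Here $J_f$ is the volume
derivative. We use the following published facts about such maps between
domains of $\HH$. The first is local, and passes to manifolds through Darboux
charts.
\begin{enumerate}
\item[(Q1)] The map $f$ is Pansu differentiable almost everywhere, with $Df$ an
automorphism and $K(Df)\le K$. Moreover $|D_Hf|^Q=K(Df)^{n+1}J_f$ almost
everywhere, and $\vol f(S)=\int_SJ_f$ for Borel sets $S$ \cite{P,KR}.
\item[(Q2)] There is $C_0=C_0(n,K)$ such that a $K$-quasiconformal map of
$\BB_{C_0\rho}$ is quasisymmetric on $\BB_\rho$, with a distortion function
depending only on $n$ and $K$. Conversely, a quasisymmetric embedding of a
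domain is $K$-quasiconformal for some $K$ \cite{KR,HK,HKST}.
\item[(Q3)] A $1$-quasiconformal map of a domain is the restriction of a
M\"obius transformation of $\HH\cup\{\infty\}$ \cite{C}. If it is defined and
finite on all of $\HH$, it is therefore affine.
\end{enumerate}

\begin{lemma}\label{lem:stability}
For every $\gamma>0$ there are $K_2>1$ and $R>20$, depending only on $n$ and
$\gamma$, with the following property. If $F:\BB_R\to\HH$ is
$K_2$-quasiconformal and $F(0)=0$, then there is an automorphism $A$ with
$K(A)=1$ such that $d(A^{-1}F(p),p)\le\gamma$ on $\overline{\BB}_{20}$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $F_j$ on $\BB_j$ whose dilatations $K_j$
tend to $1$. After composing with dilations, we may assume that
$\sup_{\BB_1}d(F_j,0)=1$. By (Q2), a subsequence converges locally uniformly to
a quasisymmetric embedding $F:\HH\to\HH$. For every ball $B$, weak lower
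semicontinuity and (Q1) give
\[
 \int_B|D_HF|^Q\le\liminf K_j^{n+1}\vol F_j(B)
 \le\vol F(\overline B)=\int_BJ_F .
\]
Hence $K(DF)=1$ almost everywhere. By (Q3), $F$ is an automorphism with
$K(F)=1$. This contradicts the choice of the $F_j$.
\end{proof}

\begin{theorem}\label{thm:qc}
For every $K'>1$ there is $K>1$, depending only on $n$ and $K'$, with the
following property. Let $f:M\to M'$ be $K$-quasiconformal, and let
$E\subset M$ be compact. Then there are smooth $K'$-quasiconformal contact
embeddings $g_r$ of neighbourhoods of $E$ such that $g_r\to f$ uniformly on $E$
and $D_Hg_r\to D_Hf$ in $L^Q(E)$.
\end{theorem}

\begin{proof}
Take $K_1=2$ and a small $\gamma\le\beta_0$. Let $K_2$ and $R$ be given by
Lemma~\ref{lem:stability}, and choose $1<K<\min(K_2,2)$. By
Lemma~\ref{lem:charts}(i), the maps $f_{x,r}$ are $K_2$-quasiconformal on
$\BB_R$ for $x\in E$ and small $r$. Thus Proposition~\ref{prop:flat} applies
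with $\beta_1=\gamma$.

Let $A$ be the automorphism that Lemma~\ref{lem:stability} assigns to
$f_{x_i,r}$. Both $A$ and $A_i$ have defect at most $\gamma+r$. Their norms are
therefore comparable, and $d(A^{-1}A_ip,p)\lesssim\gamma+r$ on $\BB_1$. Hence
$K(A_i)\le1+C(\gamma+r)$, and part (iii) of the proposition gives
$K(D_Hg_r)\le1+C\gamma+o(1)$. Here $C$ depends only on $n$. We choose $\gamma$
so that $1+C\gamma<K'$.

By (Q1) and part (iv), $D_Hg_r\to D_Hf$ almost everywhere on $E$. By Vitali's
convergence theorem, it suffices to show that the functions $|D_Hg_r|^Q$ are
uniformly integrable. By degree theory, $f(B(x_i,r))$ contains
$\kappa'_{f(x_i)}A_i(\BB_{1/4})$, whose volume is comparable to $|A_i|^Q$. So
part (iii) and (Q1) give
\[
 |D_Hg_r|^Q\lesssim\sum_i\mathbf 1_{B(x_i,r)}\;r^{-Q}\int_{B(x_i,r)}J_f .
\]
The balls have bounded overlap. The right side is therefore obtained from $J_f$
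by an operator that is bounded on $L^1$ and on $L^\infty$, uniformly in $r$.
Near $E$, the function $J_f$ is the sum of a bounded function and one of
arbitrarily small integral. Uniform integrability follows.
\end{proof}

\begin{corollary}\label{cor:closed}
There is $K_0=K_0(n)>1$ with the following property. Let $f:M\to M'$ be a
homeomorphism of closed contact manifolds which is either $K_0$-quasiconformal,
or nonsingular and of class $C^1_H$. Then $f$ is a uniform limit of smooth
contact diffeomorphisms from $M$ onto $M'$. In particular, $M$ and $M'$ are
contactomorphic.
\end{corollary}

\begin{proof}
Take $E=M$ in Theorem~\ref{thm:C1}, or in Theorem~\ref{thm:qc} with $K'=2$. The
image of $g_r$ is open and closed in $M'$.
\end{proof}

The constant in Theorem~\ref{thm:qc} does not depend on the metrics. This lets
us treat large dilatations, provided that the Beltrami coefficient is
continuous.

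\begin{corollary}
Let $f:M\to M'$ be $K$-quasiconformal, with $K$ arbitrary. Suppose that the
conformal structure on $H$ pulled back by $D_Hf$ agrees almost everywhere with
a continuous one. Then the convergence in Theorem~\ref{thm:qc} holds for a
sequence of smooth contact embeddings of dilatation at most $K+o(1)$.
\end{corollary}

\begin{proof}
The pulled back conformal class contains a unique adapted metric, and this
metric is continuous. Approximate it uniformly by a smooth adapted metric. With
respect to the new metric on $M$, the dilatation of $f$ is as close to $1$ as
we please. Apply Theorem~\ref{thm:qc} with $K'$ close to $1$, return to the
original metric, and pass to a diagonal sequence.
\end{proof}

\section{Extension of contact maps}\label{sec:extension}

Proposition~\ref{prop:gluing} allows the radii to vary. In this section we
apply it to a Whitney covering of the complement of a compact subset of $\HH$.

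\subsection{Theorems of Whitney and Lusin type}

Let $E\subset\HH$ be compact. Suppose that we are given a map $f:E\to\HH$ and a
continuous family of automorphisms $L_a$, $a\in E$. Define affine maps by
$A_a(p)=f(a)\cdot L_a(a^{-1}p)$.

\begin{theorem}\label{thm:whitney}
The following conditions are equivalent.
\begin{enumerate}
\item[(i)] $d(f(b),A_a(b))=o(d(a,b))$, uniformly for $a,b\in E$.
\item[(ii)] There is a nonsingular map $F$ of class $C^1_H$, defined on a
neighbourhood of $E$, such that $F(a)=f(a)$ and $DF(a)=L_a$ for all $a\in E$.
\end{enumerate}
When they hold, $F$ may be chosen to be smooth off $E$. If $f$ is injective,
then $F$ is injective near $E$.
\end{theorem}

\begin{proof}
Condition (ii) implies (i), by the uniform differentiability of maps of class
$C^1_H$. Assume (i). We claim that, if $a,b\in E$ lie within a fixed multiple
of $s$ from a point $p$, then
\begin{equation}\label{eq:compatible}
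 \kappa_{p,s}^{-1}A_a^{-1}A_b\,\kappa_{p,s}\to\id
 \quad\text{uniformly as }s\to0 .
\end{equation}
Indeed, this affine map has automorphism part $L_a^{-1}L_b\to\id$. By (i), it
moves the point $\kappa_{p,s}^{-1}(b)$, which stays bounded, by $o(1)$.

Put $\varrho(p)=d(p,E)$. Choose a maximal family of disjoint balls
$B(x_i,r_i/3)$ with $0<\varrho(x_i)\le\varrho_0$ and $r_i=\varrho(x_i)/100$.
The function $\varrho$ is $1$-Lipschitz. Hence the balls $B_i(1)$ cover
$\{0<\varrho\le\varrho_0\}$, neighbouring radii differ by a factor less than
$2$, and a volume comparison bounds the number of neighbours. So the charts
$\kappa_i=\kappa_{x_i,r_i}$ form an admissible family, with constants depending
only on $n$.

Let $a_i$ be a point of $E$ nearest to $x_i$, and put $g_i=A_{a_i}$. By
\eqref{eq:compatible}, the hypothesis of Proposition~\ref{prop:gluing} holds
for small $\varrho_0$, with $\epsilon_i\to0$ as $r_i\to0$. Then also
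$\epsilon_i^*\to0$. We obtain a smooth contact map $g$ such that, for
$p\in B_i(1)$,
\begin{equation}\label{eq:nearE}
 d(g(p),A_{a_i}(p))=o(\varrho(p)),\qquad Dg(p)=L_{a_i}+o(1)
 \qquad(\varrho(p)\to0).
\end{equation}
Let $F=f$ on $E$ and $F=g$ on $\{0<\varrho<\varrho_0\}$.

Fix $a\in E$, and let $p\in B_i(1)$ tend to $a$. Then
$d(a_i,p)\lesssim d(a,p)$. By \eqref{eq:compatible} and \eqref{eq:nearE},
$d(F(p),A_a(p))=o(d(a,p))$. For $p\in E$ the same estimate is (i). Thus $F$ is
Pansu differentiable at $a$, with differential $L_a$. By \eqref{eq:nearE}, $DF$
is continuous. Finally, a locally injective continuous map that is injective on
a compact set is injective on a neighbourhood of it.
\end{proof}

\begin{corollary}
Let $f$ be a quasiconformal map, of any dilatation, on a domain
$\Omega\subset\HH$ of finite volume. For every $\epsilon>0$ there is a compact
set $E\subset\Omega$, with $\vol(\Omega\setminus E)<\epsilon$, on which $f$
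coincides with an injective, nonsingular map of class $C^1_H$ defined near $E$.
\end{corollary}

\begin{proof}
By (Q1) and the theorems of Lusin and Egorov, we can choose $E$ so that $Df$ is
continuous and invertible on $E$, and so that the limit defining $Df$ is
uniform there. This gives condition (i) of Theorem~\ref{thm:whitney}.
\end{proof}

\begin{remark}
Let $E=\{0\}\times[0,1]$, $L_a=\id$ and $f(0,t)=(h(t)e_1,t)$, where $h$ is a
nowhere differentiable real function of H\"older class $2/3$. Condition (i)
reads $h(t')-h(t)=o(|t'-t|^{1/2})$, so it holds. Thus Theorem~\ref{thm:C1}
applies to maps that are not differentiable in the ordinary sense.
\end{remark}

\section{An obstruction to smoothing}\label{sec:obstruction}

In this section we show that smooth contact maps have too few critical values
to imitate a branched covering when $n\ge2$. Hausdorff dimension is taken with
respect to the Euclidean metric.

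\subsection{Critical values of smooth contact maps}

Let $g$ be a smooth contact map from an open subset of $\HH$ to $\HH$, with
$g^*\theta=\lambda\theta$, and let $Z=\{\lambda=0\}$. Since
\[
 g^*(\theta\wedge d\theta^n)=\lambda^{n+1}\,\theta\wedge d\theta^n,
\]
the map $g$ is a local diffeomorphism off $Z$.

\begin{lemma}\label{lem:sard}
The set $g(Z)$ has Hausdorff dimension at most $n$.
\end{lemma}

\begin{proof}
A $C^\infty$ map sends the set where its rank is at most $\nu$ to a set of
Hausdorff dimension at most $\nu$ \cite[3.4.3]{F}. At a point where a map pulls
back both $\theta$ and $d\theta$ to zero, the image of its differential is an
isotropic subspace of the contact hyperplane. Its rank there is at most $n$.

This applies to $g$ at the points of $Z$ where $d\lambda=0$, because
$g^*d\theta=d\lambda\wedge\theta+\lambda\,d\theta$. The rest of $Z$ is a smooth
hypersurface. The restriction of $g$ to it pulls back $\theta$, and hence
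$d\theta$, to zero. So this restriction also has rank at most $n$.
\end{proof}

\subsection{The winding map}

Write $z=(z_1,z')\in\C\times\C^{n-1}$, and define
\[
 W(z_1,z',t)=\bigl(z_1^2/|z_1|,\ \sqrt2\,z',\ 2t\bigr),
\]
where the first component is $0$ when $z_1=0$. In polar coordinates
$\theta=dt+\frac12\sum r_j^2\,d\varphi_j$, so $W^*\theta=2\theta$ where
$z_1\ne0$. The singular values of $D_HW$ lie between $1$ and $2$. Along a
horizontal curve, $\dot z_1=0$ at almost every time at which $z_1=0$. It
follows that $W$ preserves horizontal curves and is $2$-Lipschitz for $d$. It
also commutes with dilations.

Let $P=\{|z_1|\le2,\ |(z',t)|\le1\}$, and fix $R$ so that $\BB_R$ contains all
points within distance $1$ of $P$.

\begin{proposition}\label{prop:obstruction}
Let $n\ge2$. There is $\tau>0$ with the following property. If $g$ is a smooth
contact map defined near $\overline{\BB}_R$, then the set
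\[
 G=\{p\in\overline{\BB}_R:d(g(p),W(p))>\tau\}
\]
cannot be covered by countably many balls whose radii have sum less than
$\tau$.
\end{proposition}

\begin{proof}
Suppose that it can, for some small $\tau$. Constants below do not depend on
$\tau$ or $g$. For any point $a$, the radii $\rho$ for which the sphere
$\{d(a,\cdot)=\rho\}$ meets $G$ form a set of measure at most $2\tau$. Call the
other radii \emph{good}. By Lemma~\ref{lem:sard}, the compact set
$\Sigma=g(Z\cap\overline{\BB}_R)$ has dimension at most $n$.

We first show that
\begin{equation}\label{eq:close}
 |g-W|\le C\tau\quad\text{on }P\setminus Z .
\end{equation}
Let $a\in P\setminus Z$, and let $B$ be a ball about $a$ of good radius at most
$3\tau$. Then $g(\partial B)$ lies in a closed Euclidean ball $B'$ of radius
$C\tau$ about $W(a)$. A closed set of dimension less than $2n$ does not
separate a domain in $\R^{2n+1}$, so $Y=\HH\setminus(B'\cup\Sigma)$ is
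connected. Every preimage in $\overline B$ of a point of $Y$ is an interior
point at which $g$ is a local diffeomorphism. The number of such preimages is
therefore constant on $Y$, and it is zero because $Y$ is unbounded. If
$g(a)\notin B'$, then $g(B)$ contains a neighbourhood of $g(a)$, and this
neighbourhood meets $Y$. This contradiction proves \eqref{eq:close}.

Since $n<2n-1$, the projection of $\Sigma$ to the last $2n-1$ real coordinates
has measure zero. So there is $v\in\C^{n-1}\times\R$, with $|v|<\tau$, such
that the disc
\[
 D=\{(w,v):w\in\C,\ |w|\le1\}
\]
misses $\Sigma$. The compact set $X=P\cap g^{-1}(D)$ misses $Z$. By
\eqref{eq:close}, it also misses $\partial P$. Hence $g:X\to D$ is a local
homeomorphism of compact spaces, and so a finite covering, provided that $X$ is
not empty.

To see that it is not empty, let $a_0=(1,0,0)=W(a_0)$. Fix $\rho_1>0$ so that
the closed ball of radius $2\rho_1$ about $a_0$ lies in $P$, and so that $W$ is
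a diffeomorphism near it. Let $B$ be a ball about $a_0$ of good radius between
$\rho_1$ and $2\rho_1$. The distance from $W(\partial B)$ to $a_0$ is bounded
below independently of $\tau$. For small $\tau$ it follows that
\[
 \deg(g,B,(1,v))=\deg(W,B,a_0)=\pm1 ,
\]
so that $(1,v)\in g(B)$.

Since $D$ is simply connected, the covering has a continuous section. Let
$s(w)\in\C$ be the $z_1$-coordinate of this section. By \eqref{eq:close},
\[
 \bigl|\,s(w)^2/|s(w)|-w\,\bigr|\le C\tau<1\qquad\text{for }|w|=1 .
\]
Thus $s$ does not vanish on the unit circle, and the loop $s^2/|s|$ has winding
number $1$ about the origin. But this number is twice the winding number of
$s$, which is impossible.
\end{proof}

\begin{theorem}\label{thm:winding}
Let $n\ge2$, and let $\Omega$ be a bounded open neighbourhood of $0$ in $\HH$.
There is no sequence of smooth contact maps $g_j:\Omega\to\HH$ satisfying
either of the following conditions:
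\begin{enumerate}
\item[(i)] $g_j\to W$ locally uniformly;
\item[(ii)] $g_j\to W$ in measure, and $\int_\Omega|D_Hg_j|^p$ is bounded for
some $p>2n+1$.
\end{enumerate}
\end{theorem}

\begin{proof}
After conjugating by a dilation, we may assume that
$\overline{\BB}_{R+1}\subset\Omega$. Let $G_j$ be the set that
Proposition~\ref{prop:obstruction} associates to $g_j$, where we may take
$\tau<1$. In case (i), $G_j$ is empty for large $j$, contradicting the
proposition.

In case (ii), put $u_j=\min\{1,d(g_j,W)\}$. These functions are locally
Lipschitz for $d$ and tend to $0$ in $L^1$. Their horizontal gradients satisfy
$|\nabla_Hu_j|\le|D_Hg_j|+2$, so $\int_\Omega|\nabla_Hu_j|^p\le I$ for some
constant $I$. Put $\alpha=1-(Q-1)/p>0$. Fix $\rho_0<1$, and let
$\rho_k=2^{-k}\rho_0$.

For large $j$, the mean of $u_j$ over $B(a,\rho_0)$ is less than $\tau/2$ for
every $a\in\overline{\BB}_R$. For $a\in G_j$, we apply the Poincar\'e
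inequality on balls \cite{J} to the successive means over $B(a,\rho_k)$. This
gives
\[
 \frac\tau2\le C\sum_{k\ge0}\rho_k^{\alpha}
 \Bigl(\rho_k^{-1}\int_{B(a,\rho_k)}|\nabla_Hu_j|^p\Bigr)^{1/p}.
\]
Hence, for some $k$,
\[
 \rho_k\le C\tau^{-p}\rho_0^{\alpha p}\int_{B(a,\rho_k)}|\nabla_Hu_j|^p .
\]
By the $5r$-covering lemma, $G_j$ is covered by countably many balls whose
radii have sum at most $5C\tau^{-p}\rho_0^{\alpha p}I$. For small $\rho_0$ this
is less than $\tau$, again contradicting Proposition~\ref{prop:obstruction}.
\end{proof}

\begin{remark}
The range $p>2n+1$ includes the conformal exponent $Q$, at which
Theorem~\ref{thm:qc} gives strong approximation. The hypothesis $n\ge2$ is used
only to find a disc that misses the critical values. For $n=1$ such a disc need
not exist, and the argument gives no conclusion.
\end{remark}

\end{document}
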